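\documentclass{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,bbm,esint}
\usepackage[a4paper,textwidth=17cm,textheight=23.25cm,centering]{geometry}
\usepackage{hyperref}

\newcommand{\id}{\mathbbm{1}}
\newcommand{\R}{\mathbb R}
\newcommand{\SO}{{\rm SO}(3)}
\newcommand{\eps}{\varepsilon}
\newcommand{\rd}{\,{\rm d}}
\newcommand{\Et}{E_h^{\rm 3D}}
\newcommand{\Ed}{E_h^{\rm 2D}}
\newcommand{\nn}[1]{[\![#1]\!]}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks[1]

\title{An asymptotically exact shell model for the Ciarlet--Geymonat energy: finite stretching, bending and wrinkling}
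\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We justify a two-dimensional shell model at finite strain against three-dimensional nonlinear elasticity, beyond the membrane approximation. The model is the restriction of the Ciarlet--Geymonat energy to deformations which are quadratic in the thickness variable. It has minimizers for every admissible thickness $h$ and every equilibrated dead load. For loads whose membrane stress is Lipschitz continuous, we compare the amounts by which the two- and three-dimensional minimal energies exceed the membrane energy. If the membrane problem has an unwrinkled solution in ${\rm W}^{2,2}$, both excesses are $h^2\min\mathcal B+o(h^2)$, with an explicit functional $\mathcal B$. Otherwise they are much larger than $h^2$, and their ratio tends to one provided that the membrane stress vanishes nowhere. Thus the model reproduces the energy of wrinkling with the exact constant, for arbitrary geometry and without any assumption on the wrinkle pattern or on the strains of the competing deformations. Neither the Kirchhoff--Love ansatz nor a single director is sufficient for this accuracy.
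\end{abstract}

\begin{footnotesize}
\tableofcontents
\end{footnotesize}

\section{Introduction}

The purpose of this paper is to prove that one well-posed shell model predicts the minimal energy of a thin elastic body correctly when finite stretching, bending and wrinkling occur together. The body has thickness $h$ and is made of a Ciarlet--Geymonat material with Lam\'e coefficients $\mu,\lambda>0$. Its stored energy is $W=W_{\mu,\lambda}$, where
\begin{equation}\label{CG}
W_{\mu,\lambda}(F)=\frac\mu2\big(|F|^2-3-2\log\det F\big)+\frac\lambda4\big((\det F)^2-1-2\log\det F\big)
\end{equation}
if $\det F>0$, and $W_{\mu,\lambda}(F)=+\infty$ otherwise.

Ghiba, Giang and Ureche \cite{GGU} recently derived three Kirchhoff--Love shell models from \eqref{CG} and, building on Anicic \cite{Anicic}, proved that they have minimizers. The consistency of these models is measured within the Kirchhoff--Love ansatz. The authors point out that this ansatz does not give the plane-stress moduli, and they propose richer kinematics as a subject for further study. Behind this lies a basic question of shell theory: is there a two-dimensional problem which has solutions and whose minimal energy is provably that of the three-dimensional body?

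At leading order the answer is given by the membrane theory of Le Dret and Raoult \cite{LDR}, closely related to Pipkin's tension field theory \cite{Pipkin}. It contains no bending stiffness and assigns no energy to wrinkles. A shell model must therefore be judged by the \emph{excess} of the minimal energy per unit thickness over the membrane minimum. We denote this excess by $\Et$ for the three-dimensional problem, and by $\Ed$ for its restriction to the deformations
\begin{equation}\label{ansatz}
\varphi(x,z)=m(x)+z\,d_1(x)+\frac{z^2}{2}\,d_2(x),\qquad x\in\omega\subset\R^2,\quad |z|<\frac h2 .
\end{equation}
The restricted problem always has a minimizer (Theorem \ref{thm-ex}). For a dead load whose membrane stress $P$ is Lipschitz continuous, we prove the following as $h\to0$.
\begin{itemize}
\item[(a)] The two problems have the same scaling law: $-Ch^2\le\Et\le\Ed\le C(|\Et|+h^2)$ (Theorem \ref{thm-scal}).
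\item[(b)] If the membrane problem has an unwrinkled solution in ${\rm W}^{2,2}$, then $\Et/h^2$ and $\Ed/h^2$ converge to the minimum of an explicit functional $\mathcal B$, which is the second term of the development by $\Gamma$-convergence (Theorem \ref{thm-bend}).
\item[(c)] If it has none, then $\Et/h^2\to+\infty$. If in addition $P$ vanishes nowhere, then $\Ed/\Et\to1$ (Theorem \ref{thm-wr}).
\end{itemize}
In particular, for every such load which leaves no part of the shell slack,
\begin{equation}\label{main}
\Ed-\Et=o\big(|\Et|+h^2\big).
\end{equation}
Statement (c) is the main result. It does not require knowledge of the wrinkle pattern, or even of the order of magnitude of $\Et$.

Let us place these statements in the literature. For $P=0$, statement (b) is the bending theory of Friesecke, James, Mora and M\"uller \cite{FJM,FJMM}. Our proof of (b) follows their method and its adaptation to prestrained plates by Lewicka and Pakzad \cite{LP}. At finite stretch, bending and strain-gradient corrections were derived formally by Hilgers and Pipkin \cite{HP} and by Steigmann \cite{Steigmann}. Healey \cite{Healey} and Healey and Nair \cite{HN} proved existence theorems for finite-strain models of wrinkling. The ansatz \eqref{ansatz} is classical. Polynomial reductions were justified in linear elasticity in \cite{PR,AAFM}, and a quadratic ansatz underlies the Cosserat model of \cite{GBLN}.

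For wrinkling, Bella and Kohn \cite{BK} showed that the three-dimensional excess of a stretched annulus lies between two multiples of $h$. The prefactor has been studied by $\Gamma$-convergence for particular configurations, starting from two-dimensional energies \cite{BM,Marziani}. Inequalities up to multiplicative constants between two- and three-dimensional energies, in the spirit of (a), appear in \cite{CM,KMP}. We know of no earlier result which identifies the wrinkling energy of a three-dimensional body with that of a shell model.

Two ideas carry the proof. The first is an exact identity (Lemma \ref{lem-id}): after subtraction of the work of a plane stress, \eqref{CG} becomes another Ciarlet--Geymonat energy plus a nonnegative quadratic term. The second deals with the difficulty that a three-dimensional deformation might spend a fixed fraction of its excess in defects of the size of the thickness, where no shell theory is valid. We remove such defects by averaging over boxes which are long in the direction of tension. We then restore the lost length by a corrugation, whose cost turns out to be negligible. The averaging is related to the decomposition and truncation lemmas of \cite{FMP,Muller}. The corrugation is Kuiper's, in the Bessel function form of \cite{CDS}.

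\section{The three-dimensional problem and its reduction}

\subsection{The parent problem and the reference geometry}

Let $\omega\subset\R^2$ be a bounded connected open set of class $C^1$, and let $y_0$ be a smooth immersion of a neighbourhood of $\overline\omega$ into $\R^3$. For an immersion $m$ we write $n_m=\partial_1m\times\partial_2m/|\partial_1m\times\partial_2m|$. We set $n_0=n_{y_0}$, $I=(-\frac12,\frac12)$, $\Omega_h=\omega\times hI$ and
\[
\Theta(x,z)=y_0(x)+z\,n_0(x),\qquad \Theta_0=(\nabla y_0\,|\,n_0),\qquad {\rm a}_0=\det\Theta_0,\qquad {\rm d}a={\rm a}_0\rd x,\qquad \Pi=\id-n_0\otimes n_0 .
\]
The surface gradient of $v:\omega\to\R^3$ is $Dv=(\nabla v\,|\,0)\Theta_0^{-1}$. It takes values in $\mathbb T_x=\{A\in\R^{3\times3}:An_0(x)=0\}$. The matrix $S=Dn_0$ is symmetric, and with the Gaussian curvature ${\rm K}_0$ of $y_0$ we have
\[
\nabla\Theta=(\id+zS)\Theta_0,\qquad b:=\det(\id+zS)=1+z\tr S+z^2{\rm K}_0 .
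\]
We assume that $b>0$ on $\overline{\Omega_h}$.

The load is a continuous linear functional $\mathcal L$ on ${\rm W}^{1,2}(\omega;\R^3)$ which vanishes on constants, such as the work of equilibrated body forces and edge tractions. For $\varphi\in{\rm W}^{1,2}(\Omega_h;\R^3)$ let $F_\varphi=\nabla\varphi\,(\nabla\Theta)^{-1}$, and let $\bar\varphi=\fint\varphi\rd z$ be the mean over the thickness. The total energy per unit thickness is
\begin{equation}\label{Ih}
\mathcal I_h(\varphi)=\int_\omega\fint W(F_\varphi)\,b\rd z\rd a-\mathcal L(\bar\varphi).
\end{equation}
We use the norm $\|G\|^2=\int_\omega\fint|G|^2\rd z\rd x$.

\subsection{The energy relative to a plane stress}

Let $W^*(P)=\sup_F\,[\langle P,F\rangle-W(F)]$.

\begin{lemma}\label{lem-id}
Let $P\in\mathbb T_x$ and $T=\sqrt{P^TP}$. There is exactly one $\hat\mu\in(0,\mu]$ for which
\[
U=\frac1{2\mu}\Big(T+\sqrt{T^2+4\mu\hat\mu\id}\Big)\qquad\text{and}\qquad\hat\lambda=\lambda(\det U)^2
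\]
satisfy $2\hat\mu+\hat\lambda=2\mu+\lambda$. Put $\Sigma=TU^{-1}\ge0$ and $\mathcal K=\{RU:R\in\SO,\ RT=P\}$. Then, for every $F_0\in\mathcal K$ and every $F$,
\begin{equation}\label{identity}
\Phi(F):=W(F)-\langle P,F\rangle+W^*(P)=\frac12\big|(F-F_0)\Sigma^{1/2}\big|^2+W_{\hat\mu,\hat\lambda}(FU^{-1}),
\end{equation}
and $\mathcal K$ is the zero set of $\Phi$. The quantities $\hat\mu,\hat\lambda,U,\Sigma$ are locally Lipschitz functions of $P$. Moreover $Un_0=\rho\,n_0$ with $\rho=\sqrt{\hat\mu/\mu}$, and $\rho<1$ unless $P=0$.
\end{lemma}

\begin{proof}
As a function of $\hat\mu$, the quantity $2\hat\mu+\hat\lambda$ has positive derivative. It tends to $0$ with $\hat\mu$, because $Tn_0=0$. At $\hat\mu=\mu$ it is at least $2\mu+\lambda$, with equality only for $T=0$. This determines $\hat\mu$ as a smooth function of $T$, and $P\mapsto T$ is Lipschitz \cite{AY}. The set $\mathcal K$ is nonempty since $\det P=0$.

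From $\mu U^2-TU=\hat\mu\id$ we get $\mu\id=\Sigma+\hat\mu U^{-2}$, that is, $\mu|F|^2=|F\Sigma^{1/2}|^2+\hat\mu|FU^{-1}|^2$. Also $P=F_0\Sigma$. The coefficients of $(\det F)^2$ and of $\log\det F$ on the two sides of \eqref{identity} agree by the choice of $\hat\lambda$ and $\hat\mu$. Hence the two sides differ by a constant. Both have infimum zero, so they are equal. The right-hand side vanishes exactly when $F=RU$ with $R\in\SO$ and $F\Sigma=P$.
\end{proof}

Since $t^2-1-2\log t\ge(t-1)^2$, we also have
\begin{equation}\label{coer}
W_{\hat\mu,\hat\lambda}(G)\ge\frac{\hat\mu}2\dist^2(G,\SO).
\end{equation}

\subsection{The membrane problem and the proposed model}

The membrane density is the convex envelope of $A\mapsto\inf_dW(A+d\otimes n_0)$, namely
\[
W_{\rm mem}(x,A)=\sup_{P\in\mathbb T_x}\big[\langle P,A\rangle-W^*(P)\big],\qquad A\in\mathbb T_x .
\]
We have $W\ge\frac\mu2|F|^2-C$, and testing with singular values $(t,t,t^{-2})$ gives $W^*\ge c|P|^2-C$ on $\mathbb T_x$. Thus $W_{\rm mem}$ has quadratic growth from above and below. Consequently
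\[
E_0:=\min_v\Big[\int_\omega W_{\rm mem}(x,Dv)\rd a-\mathcal L(v)\Big]
\]
is attained at some $u\in{\rm W}^{1,2}$. The optimality condition provides a \emph{membrane stress} $P\in{\rm L}^2$ with $P(x)\in\mathbb T_x$ and $P\in\partial W_{\rm mem}(Du)$. The subdifferential of $W^*|_{\mathbb T_x}$ at $P$ is the convex hull of the tangential parts of the maximizers defining $W^*(P)$. Therefore
\begin{equation}\label{stress}
\mathcal L(v)=\int_\omega\langle P,Dv\rangle\rd a\quad\forall v,\qquad Du\in\conv(\mathcal K\Pi)\ \text{ a.e.},\qquad E_0=-\int_\omega W^*(P)\rd a .
\end{equation}
From now on the objects of Lemma \ref{lem-id} are those associated with $P(x)$. Except in Section \ref{sec-ex}, we assume that
\begin{equation}\label{H}
P\ \text{is Lipschitz continuous on}\ \overline\omega. \tag{H}
\end{equation}

\begin{remark}\rm
Condition \eqref{H} holds whenever $u\in{\rm W}^{2,\infty}$. Indeed, test $W^*(P')$ with $F_0+c(P'-P)$ for small $c>0$. This shows that $W^*$ is strongly convex on bounded subsets of $\mathbb T_x$, so that $\partial W_{\rm mem}$ is single-valued and locally Lipschitz. Moreover, $P(x)\ne0$ exactly when the larger principal stretch of $u$ at $x$ exceeds one.
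\end{remark}

The proposed model is the minimization of $\mathcal I_h$ over
\[
V_h=\Big\{m+zd_1+\tfrac{z^2}2d_2\ :\ m,d_1,d_2\in{\rm W}^{1,2}(\omega;\R^3)\Big\}.
\]
It is a two-dimensional problem whose stored energy does not depend on the load. The two excesses are
\[
\Et=\inf_{{\rm W}^{1,2}(\Omega_h;\R^3)}\mathcal I_h-E_0\ \le\ \Ed=\inf_{V_h}\mathcal I_h-E_0 .
\]
By \eqref{stress}, $\mathcal L(\bar\varphi)=\int\!\fint\langle P(\id+zS),F_\varphi\rangle\rd z\rd a$. With $\widetilde S=(\tr S)\id-S$ we obtain the exact splitting
\begin{gather}
\mathcal I_h-E_0=\mathcal X_h+\mathcal R_h,\qquad \mathcal X_h(\varphi)=\int_\omega\fint\Phi(x,F_\varphi)\,b\rd z\rd a\ge0,\label{split}\\
\mathcal R_h(\varphi)=\int_\omega\fint\Big[z\langle P\widetilde S,F_\varphi\rangle+z^2{\rm K}_0\big(\langle P,F_\varphi\rangle-W^*(P)\big)\Big]\rd z\rd a .\notag
\end{gather}

\section{The existence result}\label{sec-ex}

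We use Zhang's biting theorem \cite{Zhang}: if $v_k\rightharpoonup v$ in ${\rm W}^{1,2}(\omega;\R^2)$, then, for a subsequence, $\det\nabla v_k\rightharpoonup\det\nabla v$ in ${\rm L}^1(\omega')$ for measurable sets $\omega'$ with $|\omega\setminus\omega'|$ arbitrarily small.

\begin{theorem}\label{thm-ex}
For every load $\mathcal L$ and every $h$ such that $b>0$ on $\overline{\Omega_h}$, the functional $\mathcal I_h$ has a minimizer in $V_h$.
\end{theorem}

\begin{proof}
The map $\Theta\in V_h$ has finite energy. Let $(\varphi_k)$ be a minimizing sequence with $\int_\omega\bar\varphi_k\rd x=0$. It is bounded in ${\rm W}^{1,2}(\Omega_h)$, so its three coefficients are bounded in ${\rm W}^{1,2}(\omega)$. We may assume that they converge, weakly and a.e., to those of some $\varphi\in V_h$.

Fix $z$, and pass to a subsequence which realizes the lower limit of $\int_\omega W(F_{\varphi_k})b\rd a$ on this layer. We have $\det\nabla\varphi_k=\langle\partial_z\varphi_k,\partial_1\varphi_k\times\partial_2\varphi_k\rangle$, and the first factor converges a.e. By the theorems of Egorov and Zhang, $\det F_{\varphi_k}\rightharpoonup\det F_\varphi$ in ${\rm L}^1(\omega')$ with $|\omega\setminus\omega'|$ arbitrarily small. Since $W$ is a nonnegative, convex and lower semicontinuous function of $(F,\det F)$, the energy of the layer is lower semicontinuous. Fatou's lemma in $z$ completes the proof.
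\end{proof}

\section{Comparison with the three-dimensional problem}

In this section $h$ is small and constants do not depend on $h$. We often omit the argument $x$. Put
\[
\mathfrak d(F)=\dist(F,\SO U),\qquad \Psi(F)=\mathfrak d(F)^2+|(F-F_0)\Sigma^{1/2}|^2 .
\]
Fix $\delta_0>0$ such that $\det F\ge c>0$ whenever $\mathfrak d(F)\le3\delta_0$. Multiply $W_{\hat\mu,\hat\lambda}$ in \eqref{identity} by a cut-off function in $C_c^\infty({\rm GL}^+(3);[0,1])$, chosen so that the resulting function $\widetilde\Phi$ equals $\Phi$ where $\mathfrak d\le3\delta_0$. By \eqref{coer},
\begin{equation}\label{dens}
0\le\widetilde\Phi\le\Phi,\qquad \widetilde\Phi\le C\Psi,\qquad\Psi\le C\Phi,\qquad \Psi\le C\dist^2(\cdot,\mathcal K).
\end{equation}
The second and third derivatives of $\widetilde\Phi$ in $F$ are bounded. A nonnegative function with bounded Hessian has a Lipschitz square root, so $\widetilde\Phi^{1/2}$ is Lipschitz in $F$. The same is clearly true of $\Psi^{1/2}$.

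\subsection{The energy scaling law}

We use two results of \cite[Theorem 3.1 and Proposition A.1]{FJM}, valid for $v\in{\rm W}^{1,2}$ on a bounded Lipschitz domain.
\begin{itemize}
\item \emph{Rigidity.} In dimension three, there is $R\in\SO$ with $\int|\nabla v-R|^2\le C\int\dist^2(\nabla v,\SO)$. The constant is scale invariant, and uniform for uniformly bi-Lipschitz equivalent domains.
\item \emph{Truncation.} For each $\Lambda>0$ there is $\tilde v$ with $|\nabla\tilde v|\le C\Lambda$ and $\int|\nabla v-\nabla\tilde v|^2\le C\int_{\{|\nabla v|>\Lambda\}}|\nabla v|^2$.
\end{itemize}

\begin{lemma}\label{lem-rig}
Let $\varphi\in{\rm W}^{1,2}(\Omega_h;\R^3)$ and $Y=\|\mathfrak d(F_\varphi)\|^2+h^2$. There is a map $\psi$, affine in $z$, with
\[
|\nabla\psi|+h|\nabla^2\psi|\le C,\qquad\|\nabla\psi-\nabla\varphi\|^2+h^2\|\nabla^2\psi\|^2\le CY .
\]
\end{lemma}

\begin{proof}
Cover $\omega$, with bounded overlap, by cells $\omega_j\subset\omega$ which are uniformly bi-Lipschitz images of a square of side $h$, and pick $x_j\in\omega_j$. Take a subordinate partition of unity with $|\nabla^k\chi_j|\le Ch^{-k}$ for $k\le2$. We arrange that $|\omega_j\cap\omega_l|\ge ch^2$ for neighbours, that is, when the supports of $\chi_j$ and $\chi_l$ meet.

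Rigidity in the variables $(U\Theta_0)(x_j)(x,z)$ gives matrices $A_j\in\SO(U\Theta_0)(x_j)$ with $\sum_j\|\id_{\omega_j}(\nabla\varphi-A_j)\|^2\le CY$. Truncation of $\bar\varphi$ at a large fixed level gives $m$ with $|\nabla m|\le C$ and $\|\nabla m-\nabla\bar\varphi\|^2\le CY$. Let $\ell_j$ be the affine map with gradient $A_j$ such that $\ell_j(\cdot,0)-m$ has mean zero on $\omega_j$. For neighbours we have $|\ell_j-\ell_l|\le Ch$ over $\omega_j\cap\omega_l$, and Poincar\'e's inequality gives
\[
\sum_{\rm neighbours}\big\|\id_{\omega_j\cap\omega_l}\big(|A_j-A_l|+h^{-1}|\ell_j-\ell_l|\big)\big\|^2\le CY .
\]
Hence $\psi=\sum_j\chi_j\ell_j$ has the stated properties.
\end{proof}

The field $\bar F_\varphi=\nabla\psi(\cdot,0)\Theta_0^{-1}$ does not depend on $z$ and satisfies
\begin{equation}\label{Fbar}
\|F_\varphi-\bar F_\varphi\|^2+h^2\|\nabla\bar F_\varphi\|^2\le C\big(\mathcal X_h(\varphi)+h^2\big).
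\end{equation}
Since $\fint z\bar F_\varphi\rd z=0$, it follows that
\begin{equation}\label{Rh}
|\mathcal R_h|\le Ch\,(\mathcal X_h+h^2)^{1/2},\qquad \tfrac12\mathcal X_h-Ch^2\le\mathcal I_h-E_0\le2\mathcal X_h+Ch^2 .
\end{equation}

The map $\psi$ need not preserve orientation. This can be repaired within $V_h$, at a cost proportional to the measure of
\[
\mathcal N(\psi)=\{(x,z):\mathfrak d(\nabla\psi\,\Theta_0^{-1})>\delta_0\}.
\]
By \emph{rescaled variables} we mean that a map $\psi$ is replaced by $h^{-1}\psi(hx,hz)$, which leaves its gradient unchanged and makes the thickness one. Sets and coefficients keep their names. The coefficients then have Lipschitz constant $O(h)$, and $|\omega|=O(h^{-2})$.

\begin{lemma}\label{lem-rep}
Let $\psi\in V_h$ satisfy $|\nabla\psi|+h|\nabla^2\psi|\le M$, and let $h\le h_0(M)$. There is a Lipschitz map $\psi^*\in V_h$ with
\[
\mathcal X_h(\psi^*)\le\int_\omega\fint\widetilde\Phi(F_\psi)\,b\rd z\rd a+\frac{C_M}h|\mathcal N(\psi)|,\qquad\|\nabla\psi^*-\nabla\psi\|^2\le\frac{C_M}h|\mathcal N(\psi)| .
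\]
\end{lemma}

\begin{proof}
We use rescaled variables. Call a closed unit lattice square bad if $\mathfrak d(\nabla\psi\,\Theta_0^{-1})>2\delta_0$ at some point above it. By the bound on $\nabla^2\psi$, there are at most $C_M|\mathcal N(\psi)|$ bad squares. Outside them $\mathfrak d(F_\psi)\le3\delta_0$, so that $\det\nabla\psi\ge c$ and $\Phi(F_\psi)=\widetilde\Phi(F_\psi)$. It suffices to change $\psi$ within distance one of the bad squares, so that $|\nabla\psi^*|\le C_M$ and the integral of $|\log\det\nabla\psi^*|$ over each unit square is at most $C_M$.

Outside the bad squares put $\psi^*(x,z)=\psi(x,\theta(x)z)$, where $\theta$ is the distance to their union, truncated at one. Then $\det\nabla\psi^*\ge c\theta$.

On a bad square $Q$, translated to $[0,1]^2$, put $p=x_1(1-x_1)x_2(1-x_2)$ and
\[
m_s=\psi(\cdot,0)+s\,(p,x_1p,0),\qquad N_s=\partial_1m_s\times\partial_2m_s,\qquad s\in[0,1].
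\]
The third component of $N_s$ is a quadratic polynomial in $s$ with leading coefficient $-p\,\partial_2p$. Factorizing it, we find $\int_0^1\log|N_s|\rd s\ge\log|p\,\partial_2p|-C$. Thus $\int_{Q\cap\omega}|\log|N_s||\le C_M$ for some $s$. The map $\hat\psi=m_s+c_1z|N_s|N_s$ satisfies
\[
\det\nabla\hat\psi\ge(c_1-C_Mc_1^2)|N_s|^3\ge\tfrac12c_1|N_s|^3
\]
for a small $c_1=c_1(M)>0$. On $Q$ put $\psi^*(x,z)=\hat\psi(x,\dist(x,\partial Q)z)$. All the definitions give $\psi(x,0)$ above the edges of the bad squares, so they fit together.
\end{proof}

\begin{theorem}\label{thm-scal}
Assume \eqref{H}. Then $-Ch^2\le\Et\le\Ed\le C(|\Et|+h^2)$, and both excesses tend to zero with $h$.
\end{theorem}

\begin{proof}
Combine Lemmas \ref{lem-rig} and \ref{lem-rep} with \eqref{dens} and Chebyshev's inequality. For every $\varphi\in{\rm W}^{1,2}$ we obtain
\begin{equation}\label{soft}
\inf_{V_h}\mathcal X_h\le C\big(\|\Psi(F_\varphi)^{1/2}\|^2+h^2\big).
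\end{equation}
The stated inequalities follow from $\Psi\le C\Phi$ and \eqref{Rh}.

Next, every element of $\conv(\mathcal K\Pi)$ is a laminate of elements of $\mathcal K\Pi$. If $P$ has rank two, $\mathcal K$ is a point. If $P$ has rank one, the elements of $\mathcal K\Pi$ agree on the range of $T$, so that their differences have rank at most one. If $P=0$, the convex hull consists of contractions, and ${\rm diag}(\alpha,\beta)$ with $|\alpha|,|\beta|\le1$ is a laminate of the matrices ${\rm diag}(\pm1,\pm1)$. By \eqref{stress}, the quasiconvex envelope of $\dist^2(\cdot,\mathcal K(x)\Pi)$ therefore vanishes at $Du(x)$.

For Carath\'eodory integrands with two-sided quadratic growth, the relaxed functional is the integral of the quasiconvex envelope \cite{AF}. By this theorem, measurable selection and density, there are smooth $m,d$ for which $\int_\omega\dist^2(Dm+d\otimes n_0,\mathcal K)$ is as small as we wish. Insert $\varphi=m+zd$ in \eqref{soft} and let $h\to0$.
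\end{proof}

\subsection{Stretching combined with bending}

The unwrinkled membrane solutions of finite bending energy form the set
\[
\mathcal M=\{m\in{\rm W}^{2,2}(\omega;\R^3):Dm\in\mathcal K\Pi\ \text{a.e.}\}.
\]
For $m\in\mathcal M$ we have $n_m\in{\rm W}^{1,2}$ and $F_m:=Dm+\rho\,n_m\otimes n_0\in\mathcal K$. Put
\[
B_m=D(\rho\,n_m)-Dm\,S,\qquad N_m=(\id-n_m\otimes n_m)B_mF_m^{-1},
\]
\begin{equation}\label{B}
\mathcal B(m)=\frac1{12}\int_\omega\Big[\hat\mu|\sym N_m|^2+\frac{\hat\mu\hat\lambda}{2\mu+\lambda}(\tr N_m)^2+\frac12|B_m\Sigma^{1/2}|^2+\langle P\widetilde S,B_m\rangle+{\rm K}_0W(U)\Big]\rd a .
\end{equation}

\begin{theorem}\label{thm-bend}
Assume \eqref{H} and let $h\to0$.
\begin{itemize}
\item[(i)] If $\mathcal I_h(\varphi_h)-E_0\le Ch^2$, there are $m\in\mathcal M$ and a subsequence along which $\|F_{\varphi_h}-F_m\|\to0$ and $\liminf h^{-2}(\mathcal I_h(\varphi_h)-E_0)\ge\mathcal B(m)$.
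\item[(ii)] For every $m\in\mathcal M$ there are smooth $\varphi_h\in V_h$ with $\|F_{\varphi_h}-F_m\|\to0$ and $h^{-2}(\mathcal I_h(\varphi_h)-E_0)\to\mathcal B(m)$.
\end{itemize}
Consequently, if $\mathcal M\neq\emptyset$, then $\Et/h^2$ and $\Ed/h^2$ both converge to $\min_{\mathcal M}\mathcal B$. If $\mathcal M=\emptyset$, both tend to $+\infty$.
\end{theorem}

\begin{proof}
Write $z=h\sigma$ and $F_h=F_{\varphi_h}$. By \eqref{identity} and isotropy, the quadratic term in the Taylor expansion of $\Phi$ at $F_m$ is
\[
\mathcal Q(Z)=\frac12|Z\Sigma^{1/2}|^2+\hat\mu|\sym(ZF_m^{-1})|^2+\frac{\hat\lambda}2\big(\tr(ZF_m^{-1})\big)^2 .
\]
For $d_2\in{\rm L}^2(\omega;\R^3)$ set
\[
\mathcal B(m,d_2)=\frac1{12}\int_\omega\big[\mathcal Q(B_m+d_2\otimes n_0)+\langle P\widetilde S,B_m\rangle+{\rm K}_0W(U)\big]\rd a .
\]
We have $\Sigma n_0=0$ and $(d_2\otimes n_0)F_m^{-1}=\rho^{-1}d_2\otimes n_m$. Thus $d_2$ changes only the normal row and column of $\sym(ZF_m^{-1})$, and it changes them arbitrarily. Pointwise minimization gives $\min_{d_2}\mathcal B(m,d_2)=\mathcal B(m)$.

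(i) By \eqref{Rh} and \eqref{Fbar}, along a subsequence $\bar F_{\varphi_h}\rightharpoonup\bar F$ in ${\rm W}^{1,2}$ and $\|F_h-\bar F\|\to0$. Moreover $\Psi(\bar F)=0$. Hence $\bar F=F_m$, where $m\in\mathcal M$ is the limit of $\bar\varphi_h$ up to constants.

Let $R_h(x)U(x)$ be a point of $\SO U(x)$ nearest to $\bar F_{\varphi_h}(x)$. Then $R_hU\to F_m$ in measure, and $Z_h=(F_h-R_hU)/h$ is bounded in ${\rm L}^2(\omega\times I)$. Let $Z$ be a weak limit and $Z_1=12\int_I\sigma Z\rd\sigma$. We have
\[
\frac1h\int_I\sigma\varphi_h\rd\sigma=\frac12\int_I\Big(\frac14-\sigma^2\Big)F_hn_0\rd\sigma\to\frac{\rho\,n_m}{12},\qquad
D\Big(\frac1h\int_I\sigma\varphi_h\rd\sigma\Big)=\int_I(\sigma Z_h\Pi+\sigma^2F_hS)\rd\sigma .
\]
Therefore $Z_1=B_m+d_2\otimes n_0$ for some $d_2\in{\rm L}^2$. Since $P\widetilde Sn_0=0$ and $\langle P,F_m\rangle-W^*(P)=W(U)$,
\begin{equation}\label{Rlim}
h^{-2}\mathcal R_h(\varphi_h)\to\frac1{12}\int_\omega\big[\langle P\widetilde S,B_m\rangle+{\rm K}_0W(U)\big]\rd a .
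\end{equation}

For the first term in \eqref{identity}, Bessel's inequality gives
\[
h^{-2}\int_I|(F_h-F_0)\Sigma^{1/2}|^2\rd\sigma\ge12\Big|\int_I\sigma Z_h\Sigma^{1/2}\rd\sigma\Big|^2 .
\]
The second term equals $W_{\hat\mu,\hat\lambda}(\id+hR_h^TZ_hU^{-1})$. We expand it on $\{|Z_h|\le h^{-1/2}\}$ and discard it on the complement, whose measure tends to zero. Weak lower semicontinuity and Bessel's inequality in $\sigma$ give $\liminf h^{-2}\mathcal X_h(\varphi_h)\ge\frac1{12}\int_\omega\mathcal Q(Z_1)\rd a$. Thus the lower limit in (i) is at least $\mathcal B(m,d_2)$.

(ii) Extend $m$ and $d=\rho n_m$ to $\R^2$, in ${\rm W}^{2,2}$ and ${\rm W}^{1,2}$ respectively. Let $m_h,d_h$ be their mollifications at scale $h$ with an even kernel. Put $A=(\nabla m|d)$ and $A_h=(\nabla m_h|d_h)$. Then $\|A_h-A\|=o(h)$, and by Poincar\'e's inequality
\[
\mathfrak d\big(A_h\Theta_0^{-1}\big)^2(x)+h^2|\nabla d_h(x)|^2\le C\int_{B_h(x)}|\nabla A|^2+Ch^2\to0\qquad\text{uniformly in }x\in\omega .
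\]
For smooth $d_2$ take $\varphi_h=m_h+zd_h+\frac{z^2}2d_2$. Then $\mathfrak d(F_h)\to0$ uniformly, so that $\Phi(F_h)\le C|F_h-F_m|^2$. Also $(F_h-F_m)/h\to\sigma(B_m+d_2\otimes n_0)$ strongly in ${\rm L}^2$. Vitali's theorem and \eqref{Rlim} give the limit $\mathcal B(m,d_2)$. We conclude by approximating the optimal $d_2$ and taking a diagonal sequence.

The last assertions follow from (i) and (ii), because $V_h\subset{\rm W}^{1,2}$.
\end{proof}

\subsection{A corrugation lemma}

Averaging a field of unit tangent vectors produces a field $g$ with $|g|\le1$. The next lemma restores the length at a cost which is linear in the deficit. At zeros of $g$ there may be a topological obstruction, which we resolve by anisotropic point singularities of finite cost.

\begin{lemma}\label{lem-cor}
Let $\mathcal O$ be a bounded open set in the $(s,t)$-plane, $\mathcal O^+$ its $2$-neighbourhood and $0<\vartheta\le1$. Let $g:\mathcal O^+\to\mathbb C$ be smooth, with $\Delta:=1-|g|^2\ge0$ and
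\begin{equation}\label{harnack}
|\nabla g|^2+|\nabla\Delta|+|\nabla^2\Delta|\le C_0(\Delta+\vartheta).
\end{equation}
Then there is $v\in{\rm W}^{1,2}(\mathcal O;\mathbb C)$ such that, with $C=C(C_0)$,
\begin{gather*}
|v|+|\partial_tv|\le C\sqrt\Delta,\qquad\big||g+\partial_tv|-1\big|\le C\min(\Delta,\vartheta),\\
\int_{\mathcal O}|\partial_sv|^2+|\partial_t^2v|^2\le C\int_{\mathcal O^+\cap\{\Delta\ge\vartheta\}}\Delta ,
\end{gather*}
and $|v(s,t)-v(s',t)|\le C|s-s'|^{3/4}$ along horizontal segments in $\mathcal O$.
\end{lemma}

\begin{proof}
Call a closed unit lattice square \emph{active} if it meets $\mathcal O$ and $\Delta\ge\vartheta$ on it. The function $\log(\Delta+\vartheta)$ has bounded gradient. Hence there is $\Lambda=\Lambda(C_0)$ such that every lattice square meeting $\mathcal O\cap\{\Delta\ge\Lambda\vartheta\}$ is active. On an active square, $\Delta$ is comparable to a constant $\gamma^2\le1$, and $|\nabla g|\le C\gamma$, $|\nabla\Delta|+|\nabla^2\Delta|\le C\gamma^2$. In Steps 1--3 we work on the union of the active squares.

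\emph{Step 1: loops with mean $g$.} For $\mathbf a\in\R^2$ let
\[
\Gamma(\mathbf a,\theta)=\exp\big(i(a_1\cos\theta+a_2\sin^2\theta)\big),\qquad\mathsf M(\mathbf a)=\fint_0^{2\pi}\Gamma(\mathbf a,\theta)\rd\theta .
\]
In terms of Bessel functions,
\[
\mathsf M(\alpha,0)=J_0(\alpha),\qquad\partial_1\mathsf M(\alpha,0)=-J_1(\alpha),\qquad\partial_2\mathsf M(\alpha,0)=iJ_1(\alpha)/\alpha .
\]
Let $j_0$ be the first positive zero of $J_0$. On $[0,j_0]$ the function $J_1(\alpha)$ is comparable to $\alpha$. In particular, for some $\eps_0\in(0,\frac14)$, the map $\mathsf M$ has a smooth inverse from $\{|p|\le3\eps_0\}$ onto a neighbourhood of $(j_0,0)$.

Divide the active squares into equal square cells, of a size depending only on $C_0$, on which $g$ oscillates by at most $\eps_0$. A cell is \emph{regular} if $|g|\ge\eps_0$ on it, and \emph{singular} otherwise. On a singular cell $|g|\le2\eps_0$, and so $\gamma\ge c$.

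On regular cells put $\tau_0=g/|g|$. Extend $\tau_0$ to the remaining vertices and edges as a uniformly Lipschitz function of modulus one. On a singular cell, in coordinates which make it $[-1,1]^2$, put
\[
\varkappa=\max(|s|^{3/4},|t|),\qquad\tau_0(s,t)=\tau_0(\varkappa^{-4/3}s,\varkappa^{-1}t).
\]
On regular cells put $\varkappa=1$. Then $|\partial_t\tau_0|\le C\gamma\varkappa^{-1}$ and $|\partial_s\tau_0|\le C\gamma\varkappa^{-4/3}$. On each active square,
\begin{equation}\label{kappa}
\iint\varkappa^{-2}\rd s\rd t\le C,\qquad\mathsf k(s):=\int\varkappa^{-4/3}\rd t\le C\sum_l|s-s_l|^{-1/4},
\end{equation}
where the $s_l$ are the abscissae of the centres of its cells.

Define $\mathbf a_0=(J_0^{-1}(|g|),0)$ on regular cells and $\mathbf a_0=\mathsf M^{-1}(g/\tau_0)$ on singular cells. The two definitions agree on common edges, and $\tau_0\mathsf M(\mathbf a_0)=g$. Moreover $|\mathbf a_0|$ is comparable to $\gamma$, and the derivatives of $\mathbf a_0$ obey the same bounds as those of $\tau_0$.

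\emph{Step 2: a control parameter.} Let $\beta(t)$ be smooth, $1$-periodic, of mean one and zero near the integers. For $\xi\in\mathbb C$ put
\[
\mathbf a=\mathbf a_0+\beta(t)\,[\nabla\mathsf M(\mathbf a_0)]^{-1}(\xi/\tau_0),\qquad\Xi(s,t,\xi,\theta)=\tau_0\,\Gamma(\mathbf a,\theta).
\]
At $\xi=0$, the means in $\theta$ of $\Xi$ and of $\partial_\xi\Xi$ are $g$ and $\beta\,{\rm id}$.

On a given active square fix a unit number $\tau_*$ with $|\tau_0-\tau_*|\le C\gamma$, and use on $\mathbb C$ the norm
\[
\nn{\xi}=\gamma^{-2}|{\rm Re}(\xi/\tau_*)|+\gamma^{-1}|{\rm Im}(\xi/\tau_*)| .
\]
Derivatives in $\xi$ are measured with respect to this norm, and we restrict to $\nn\xi\le1$. On regular cells
\[
[\nabla\mathsf M(\alpha,0)]^{-1}\xi'=J_1(\alpha)^{-1}(-{\rm Re}\,\xi',\ \alpha\,{\rm Im}\,\xi').
\]
There ${\rm Re}(\xi/\tau_0)$ and its gradient in $(s,t)$ are $O(\gamma^2)$, while ${\rm Im}(\xi/\tau_0)$ and its gradient are $O(\gamma)$. Hence, on all cells,
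\[
|\mathbf a|+|\partial_\xi\mathbf a|\le C\gamma,\qquad|\partial_t\mathbf a|+|\partial_t\partial_\xi\mathbf a|\le C\gamma\varkappa^{-1},\qquad|\partial_s\mathbf a|\le C\gamma\varkappa^{-4/3}.
\]
Since $|\Xi|=1$ and $|\Xi-\tau_*|\le C\gamma$, we have $\nn{\Xi-\tau_*}\le C$, $\nn{i\Xi}\le C\gamma^{-1}$ and $\nn\Xi\le C\gamma^{-2}$. Differentiating the phase of $\Xi$, we obtain
\begin{equation}\label{Xi}
\nn{\partial_\xi\Xi}+\nn{\partial_\xi^2\Xi}\le C,\qquad\nn{\partial_t\Xi}+\nn{\partial_t\partial_\xi\Xi}\le C\varkappa^{-1},\qquad\nn{\partial_s\Xi}\le C\varkappa^{-4/3}.
\end{equation}
The function $g$, being a mean of $\Xi$, inherits these bounds.

\emph{Step 3: closing the corrugation.} If the square lies in $j\le t\le j+1$, put, for an integer $N$,
\[
\mathcal F(s,\xi)=\int_j^{j+1}\big[\Xi(s,t,\xi,2\pi Nt)-g(s,t)\big]\rd t .
\]
For each $s$, the periods of length $1/N$ which meet $\{\varkappa<N^{-1/2}\}$ have total length at most $CN^{-1/2}$. On every other period we freeze the slow variable $t$ by means of \eqref{Xi}. This gives
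\[
\nn{\mathcal F(s,0)}+\nn{\partial_\xi\mathcal F(s,0)-{\rm id}}\le CN^{-1/2},\qquad\nn{\partial_\xi^2\mathcal F}\le C,\qquad\nn{\partial_s\mathcal F}\le C\mathsf k(s).
\]
Fix $N=N(C_0)$ large. By the contraction principle, $\mathcal F(s,\cdot)$ has a unique zero $\xi(s)$ in a ball whose radius is independent of $N$. It satisfies $\nn{\xi(s)}\le CN^{-1/2}$, and it is absolutely continuous with $\nn{\xi'(s)}\le C\mathsf k(s)$. The norms of adjacent squares are uniformly equivalent, so by uniqueness their zeros agree on a common vertical edge.

Put $\tau=\Xi(s,t,\xi(s),2\pi Nt)$ and $v_0(s,t)=\int_j^t(\tau-g)\rd t'$. Then $v_0$ vanishes for integer $t$ and is continuous. By the choice of $\beta$, the function $\partial_tv_0=\tau-g$ is continuous across horizontal edges. Moreover
\[
|g+\partial_tv_0|=1,\qquad\nn{v_0}+\nn{\partial_tv_0}\le C,\qquad|\partial_sv_0|\le C\gamma\,\mathsf k(s),\qquad|\partial_t^2v_0|\le C\gamma\varkappa^{-1}.
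\]

\emph{Step 4: cut-off.} Let $v=\chi(\Delta/\vartheta)v_0$, with $\chi$ smooth, $\chi=0$ on $[0,2\Lambda]$ and $\chi=1$ on $[3\Lambda,\infty)$. In the transition zone $\nn{g+\partial_tv-\tau_*}\le C$, which implies $||g+\partial_tv|-1|\le C\gamma^2$. All the assertions now follow from \eqref{kappa} and the last display.
\end{proof}

\subsection{Removal of defects at the scale of the thickness}\label{sec-def}

In this subsection $P\ne0$ on $\overline\omega$, and $(\varphi_h)$ is any sequence with
\begin{equation}\label{regime}
\mathcal X_h(\varphi_h)\to0,\qquad X:=h^{-2}\mathcal X_h(\varphi_h)\to+\infty .
\end{equation}
We use rescaled variables. The rescaled $\varphi_h$ is called $y$, and $\|\cdot\|_2$ is the ${\rm L}^2$ norm. A pointwise error $O(h)$ has squared norm $O(1)=o(X)$. With $\bar A=\bar F_{\varphi_h}\Theta_0$, put
\[
\phi(x,A)={\rm a}_0\widetilde\Phi(x,A\Theta_0^{-1}),\qquad f^2=|\nabla\bar A|^2+\int_I\big(|\nabla y-\bar A|^2+\Psi(\nabla y\,\Theta_0^{-1})\big)\rd z .
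\]
By \eqref{dens} and \eqref{Fbar},
\begin{equation}\label{f}
\int_\omega f^2\le CX,\qquad\int_I\phi(\nabla y)\rd z\le Cf^2,\qquad\int_{\omega\times I}\phi(\nabla y)\le X+o(X).
\end{equation}
For a square $Q$, we denote by $nQ$ the concentric square with $n$ times the side length.

\begin{lemma}\label{lem-loc}
There is a constant $M$ with the following property. For every $\eps>0$ and $x_0\in\overline\omega$ there is $r>0$ such that, if $Q$ is a fixed square with $5Q\subset B_r(x_0)$ in the original variables, then for small $h$ there is a map $\psi$ on $(3Q\cap\omega)\times I$, quadratic in $z$, with
\begin{itemize}
\item[(i)] $|\nabla\psi|+|\nabla^2\psi|\le M$;
\item[(ii)] $\|\nabla\psi-\nabla y\|_2^2\le C_*X$ and $h^2\|\psi-y\|_2^2=o(X)$;
\item[(iii)] $|\mathcal N(\psi)|\le\eps X_Q+o(X)$;
\item[(iv)] $\int_{O\times I}\phi(\nabla\psi)\le\int_{O^*\times I}\phi(\nabla y)+\eps X_Q+o(X)$, uniformly for measurable $O\subset3Q\cap\omega$.
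\end{itemize}
Here $X_Q=\int_{5Q\cap\omega}f^2$, the constant $C_*$ does not depend on $h$, and $O^*$ is the $C_*$-neighbourhood of $O$ in $\omega$, in rescaled variables.
\end{lemma}

\begin{proof}
We choose a small $\eta>0$, then $r$, and then let $h\to0$. Constants $C$ may depend on $x_0$. Constants $C_\eta$ and the symbols $O(h)$ may also depend on $\eta$, but not on $r$. A field is \emph{negligible} if its squared ${\rm L}^2$ norm is at most $C\eta^2X_Q+o(X)$. We set $f=0$ outside $5Q\cap\omega$.

\emph{Step 1: the wells near $x_0$.} Suppose that $P(x_0)$ has rank one. Near $x_0$ the largest eigenvalue of $T$ is simple. Hence there is a Lipschitz positively oriented eigenframe $(p_1,p_2,n_0)$. In it $U={\rm diag}(U_1,U_2,\rho)$ and $\Sigma={\rm diag}(\sigma_1,\sigma_2,0)$, with $\sigma_1\ge c$ and $\sigma_2\le Cr$. Complete $q_1=Pp_1/|Pp_1|$ to a Lipschitz positively oriented orthonormal frame $(q_1,q_2,q_3)$. For $\zeta\in\mathbb C$ put $\hat\zeta={\rm Re}\,\zeta\;q_2+{\rm Im}\,\zeta\;q_3$ and
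\[
A^0=U_1(q_1\otimes p_1)\Theta_0,\qquad\mathcal A\zeta=\big(U_2\,\hat\zeta\otimes p_2+\rho\,(q_1\times\hat\zeta)\otimes n_0\big)\Theta_0 .
\]
The circle $\{A^0+\mathcal A\zeta:|\zeta|=1\}$ is the set $\{RU\Theta_0:R\in\SO,\ Rp_1=q_1\}$. The squared distance of a matrix $A$ from it is at most $C\Psi(A\Theta_0^{-1})$. We split $\phi=\phi'+\phi''$, where $\phi''=\frac12{\rm a}_0\sigma_2|(A\Theta_0^{-1}-F_0)p_2|^2$. Then $\phi'\ge0$ vanishes on the circle, and $\sqrt{\phi''}$ has Lipschitz constant $C\sqrt r$ in $A$.

Choose orthonormal coordinates in the $x$-plane with $e_1$ parallel to $\Theta_0^{-1}p_1$ at $x_0$. Then
\begin{equation}\label{A0}
\mathcal A(x_0)\zeta=(0\,|\,\mathsf a\zeta\,|\,\mathsf b\zeta)
\end{equation}
with real-linear maps $\mathsf a,\mathsf b:\mathbb C\to\R^3$, and $\mathsf a$ is injective. Let $\zeta(x)$, $|\zeta|=1$, correspond to a point of the circle nearest to $\bar A(x)$. Then
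\begin{equation}\label{dec}
\nabla y=A^0+\mathcal A\zeta+E,\qquad|A^0+\mathcal A\zeta-\bar A|+\|E(x,\cdot)\|_{{\rm L}^2(I)}\le Cf .
\end{equation}

If $P(x_0)$ has rank two, then near $x_0$ the set $\mathcal K=\{F_0\}$ is a point which depends on $x$ in a Lipschitz way. We take $A^0=F_0\Theta_0$, $\mathcal A=0$, $\zeta\equiv1$, $\phi'=\phi$ and $\phi''=0$. Then \eqref{A0} and \eqref{dec} hold again. In this case $\Delta=0$ and $V=0$ below, and Step 5 is not needed.

\emph{Step 2: the parameters.} Let $\delta_1=\eta^8$ and $\delta_{j+1}=\delta_j^{24}$. The intervals $(\delta_j^6,\delta_j^{1/4}]$ are disjoint. Thus, for one of the finitely many $\delta=\delta_j$ with $j\le\lceil\eta^{-2}\rceil$, the functions
\[
f_1=f\id_{\{f\le\delta^6\}},\qquad f_2=f\id_{\{\delta^6<f\le\delta^{1/4}\}},\qquad f_3=f\id_{\{f>\delta^{1/4}\}}
\]
satisfy $\int f_2^2\le\eta^2X_Q$. Put $L=\delta^{-2}$. We require $rL\le\eta$ for all the possible values of $L$.

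If $x_0\in\partial\omega$, we orient the two axes so that the inner normal at $x_0$ has nonnegative components. Since $\partial\omega$ is $C^1$, for small $r$ the translations by vectors of the cone $\{L^{-2}w_1\le w_2\le w_1\}$ keep the points of $\omega\cap B_r(x_0)$ in $\omega$, as long as they stay in the ball. Below, $y$ and $\zeta$ are evaluated only at such translates of points of $4Q\cap\omega$, by vectors of rescaled length $o(1/h)$. These translates lie in $5Q\cap\omega$.

\emph{Step 3: removal of large strains.} Let $\mathcal D\subset\R^2$ be the open set on which the centred Hardy--Littlewood maximal function of $f^2$ exceeds $\delta^2$, and let $\ell=\dist(\cdot,\R^2\setminus\mathcal D)$. Then
\[
|\mathcal D|\le C\delta^{-2}X_Q,\qquad\ell\le C\delta^{-1}X_Q^{1/2}=o(1/h),\qquad f\le\delta\ \text{ a.e. outside }\mathcal D .
\]
For $w\in[1,2]^2$, the maps $T_wx=x+\eta\,\ell(x)(w_1,\delta w_2)$ are uniformly bi-Lipschitz on $\R^2$. Write ${\rm Av}\,G=\int_{[1,2]^2}G\circ T_w\rd w$. On $(4Q\cap\omega)\times I$ define
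\[
\tilde y(x,z)=\int_{[1,2]^2}\big[y(T_wx,z)-A^0(x_0)(T_wx-x,0)\big]\rd w,\qquad\tilde\zeta={\rm Av}\,\zeta,\qquad\widetilde E=\nabla\tilde y-A^0-\mathcal A\tilde\zeta .
\]
Then $|\tilde\zeta|\le1$, and a.e. outside $\mathcal D$ we have $\tilde\zeta=\zeta$ and $\widetilde E=E$. By the chain rule,
\[
\nabla\tilde y={\rm Av}\,\nabla y+\eta\int_{[1,2]^2}\big[(\nabla y\circ T_w-A^0(x_0))(w_1,\delta w_2,0)\big]\otimes(\nabla\ell,0)\rd w .
\]
The first column in \eqref{A0} vanishes, so the square bracket is bounded by $C(\delta+r+|E|\circ T_w)$. Since $r\le\eta\delta$,
\[
\|\widetilde E(x,\cdot)\|_{{\rm L}^2(I)}\le C(\eta\delta+{\rm Av}f)\qquad\text{on }\mathcal D .
\]

At $x\in\mathcal D$, the operator ${\rm Av}$ is the mean over a rectangle of area $\eta^2\delta\ell^2$. This rectangle lies in a disc of radius $2\ell$ centred outside $\mathcal D$. Hence ${\rm Av}(f^2)\le C\delta\eta^{-2}$, and
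\[
({\rm Av}f_3)^2\le\delta^{-1/2}\big({\rm Av}(f^2)\big)^2\le C\delta^{1/2}\eta^{-2}{\rm Av}(f^2)\le C\eta^2{\rm Av}(f^2).
\]
Also ${\rm Av}f_1\le\eta\delta$ and $\|{\rm Av}f_2\|_2\le C\|f_2\|_2$. It follows that $\widetilde E\id_{\mathcal D}$ is negligible. For small $\eta$ we also get $\|\widetilde E(x,\cdot)\|_{{\rm L}^2(I)}\le1$ for a.e. $x$.

Let $\pi_1$ be the orthogonal projection of ${\rm L}^2(I)$ onto the affine functions. It is bounded from ${\rm L}^1(I)$ to ${\rm L}^\infty(I)$. Put
\[
E_1=E\,\id_{\{x\notin\mathcal D,\ f\le\delta^6,\ |E|\le\eta\}} .
\]
Outside $\mathcal D$ we have $\|E-E_1\|_{{\rm L}^1(I)}\le C(f_2+\eta^{-1}f_1^2)\le C(f_2+\eta f)$. Thus $\pi_1(\widetilde E-E_1)$ is negligible.

Finally, integration along the segments $[x,T_wx]$ gives
\begin{equation}\label{L2}
h^2\|\tilde y-y\|_2^2\le Ch^2\max\ell^2\,(|\mathcal D|+X_Q)\le C_\eta h^2X^2=o(X).
\end{equation}

\emph{Step 4: averaging, and reduction in $z$.} Let $\chi_0\in C_c^\infty(B_1;[0,1])$ equal one on $B_{1/2}$, and let $\upsilon_L=(2L,2L)$. Consider the probability density
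\[
k(\upsilon)=c_L\,\chi_0\Big(\frac{\upsilon-\upsilon_L}L\Big)\exp\Big(-\sqrt{1+|\upsilon-\upsilon_L|^2}\Big).
\]
Its variance is bounded independently of $L$, and
\begin{equation}\label{kernel}
|\nabla k|+|\nabla^2k|\le Ck+k',\qquad k'\ge0,\qquad\int k'\le CL^{-2},
\end{equation}
with absolute constants. Put $w(\upsilon)=(L^2\upsilon_1,L\upsilon_2)$ and $G^L(x)=\int k(\upsilon)G(x+w(\upsilon))\rd\upsilon$.

For a function $G$ of $z$, let $\pi_2G$ be the quadratic polynomial which has the same mean as $G$ and satisfies $\partial_z\pi_2G=\pi_1\partial_zG$. The operator $\pi_2-\pi_1$ annihilates affine functions. Therefore $|(\pi_2-\pi_1)\tilde y|\le C\|\widetilde E\|_{{\rm L}^2(I)}$.

Define $y_1=\pi_2\tilde y^L$ and $g=\tilde\zeta^L$. We have $\partial_zy_1=\pi_1(\partial_z\tilde y)^L$. In the in-plane derivatives of $((\pi_2-\pi_1)\tilde y)^L$ we differentiate the kernel, which gains a factor $C/L$. Hence
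\begin{equation}\label{y1}
\nabla y_1=A^0+\mathcal Ag+\widehat E+\text{negligible},\qquad\widehat E:=\pi_1E_1^L,\qquad|\widehat E|\le C\delta^6 .
\end{equation}
Since $\|\widetilde E\|_{{\rm L}^2(I)}\le1$, the quantity $|\nabla y_1|+|\nabla^2y_1|$ is bounded independently of $x_0$ and $\eta$. Also $h\|y_1-\tilde y\|_2\le C_\eta$.

\emph{Step 5: the length deficit $\Delta=1-|g|^2$.} We write $\langle G\rangle(x)$ for any expression $\int G(x+w)\rd\nu(w)$, where $\nu$ is a probability measure independent of $x$. From \eqref{dec} and $|\nabla\bar A|\le f$ we get, for $|w|\le C_\eta$ and a.e. $x$,
\begin{equation}\label{iso}
|\zeta(x+w)-\zeta(x)|\le C(1+|w|)\langle f\rangle+O(h).
\end{equation}
In the direction of tension there is a better estimate. For $\bar y=\int_Iy\rd z$,
\[
\int_0^L\big[\partial_2\bar y(x+ae_1+te_2)-\partial_2\bar y(x+te_2)\big]\rd t=\int_0^a\big[\partial_1\bar y(x+se_1+Le_2)-\partial_1\bar y(x+se_1)\big]\rd s .
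\]
By \eqref{dec} and \eqref{iso}, the left-hand side differs from $L\,[\mathcal A(x)(\zeta(x+ae_1)-\zeta(x))]e_2$ by at most $CL^2\langle f\rangle+O(h)$. The first column of $\mathcal A$ is $O(r)$, so the right-hand side is at most $C|a|(1+rL)\langle f\rangle+O(h)$. Since $\mathsf a$ is injective, for $|a|\le C_\eta$ we obtain
\[
|\zeta(x+ae_1)-\zeta(x)|\le C(L+|a|/L)\langle f\rangle+O(h).
\]
Together with \eqref{iso} in the vertical direction, this yields
\begin{equation}\label{parab}
|\zeta(x+w(\upsilon))-\zeta(x+w(\upsilon'))|\le CL(1+|\upsilon-\upsilon'|)\langle f\rangle+O(h).
\end{equation}

Now
\begin{equation}\label{Delta}
\Delta(x)=\iint k(\upsilon)k(\upsilon')\big[1-\tilde\zeta(x+w(\upsilon))\cdot\tilde\zeta(x+w(\upsilon'))\big]\rd\upsilon\rd\upsilon' .
\end{equation}
The bracket lies in $[0,2]$. When both points are outside $\mathcal D$, it is half the square of the left-hand side of \eqref{parab}. We use the inequality $\min(2,\alpha+\beta)^2\le2\alpha^2+4\beta$, with $\beta$ the contribution of $f_3$, and then Jensen's inequality. This gives $\Delta\le\Delta_1+\Delta_2$, where
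\[
\Delta_1=CL^2\langle f_1^2\rangle+O(h^2),\qquad\Delta_2=C\big(L^2\langle f_2^2\rangle+L\langle f_3\rangle+\langle\id_{\mathcal D}\rangle\big).
\]
Since $f_1\le L^{-3}$ and $\int f_3\le\delta^{-1/4}X_Q$,
\[
\Delta_1\le\eta^2L^{-2},\qquad\int\Delta_1\le CL^2X_Q+o(X),\qquad\int\Delta_2\le C\eta^2L^2X_Q .
\]
We have $\Delta\le2\Delta_2$ where $\Delta\ge L^{-2}$, and $\min(\Delta,L^{-2})^2\le2\Delta_1^2+2L^{-2}\Delta_2$. Therefore
\begin{equation}\label{deficit}
\int\Delta\le CL^2X_Q+o(X),\qquad L^{-2}\int_{\{\Delta\ge L^{-2}\}}\Delta+\int\min(\Delta,L^{-2})^2\le C\eta^2X_Q+o(X).
\end{equation}

\emph{Step 6: restoring the length.} Use the variables $(s,t)=(x_1/L^2,x_2/L)$, and let $\mathcal O$ be the $1$-neighbourhood of $3Q\cap\omega$ in these variables. The support of $k$ lies in $[L,3L]^2$. Hence $g$ is defined on $\mathcal O^+$, and \eqref{deficit} holds there.

Differentiate the kernels in \eqref{Delta} and in the definition of $g$. We use \eqref{kernel}, $\int\nabla k=0$ and
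\begin{equation}\label{var}
\int k(\upsilon)\,|\tilde\zeta(x+w(\upsilon))-g(x)|^2\rd\upsilon\le\Delta(x).
\end{equation}
This gives \eqref{harnack} with $\vartheta=L^{-2}$ and an absolute constant $C_0$.

Let $v$ be given by Lemma \ref{lem-cor}. Put $V(x)=L\,v(x_1/L^2,x_2/L)$, and let $\tau(x)$ be a unit number nearest to $g+\partial_2V$. By \eqref{deficit}, the fields
\[
\partial_1V=L^{-1}\partial_sv,\qquad\partial_2^2V=L^{-1}\partial_t^2v,\qquad g+\partial_2V-\tau,\qquad r\,\partial_2V
\]
are negligible. Moreover $|\tau-g|\le C\sqrt\Delta$ and $|V|\le CL$, and the oscillation of $V$ on unit squares is bounded by an absolute constant.

Let $V^\sharp=\kappa_1*\kappa_2*V$, where $\kappa_j$ is a fixed mollifier in the variable $x_j$. The derivatives of $V^\sharp$ of orders one to three are bounded by absolute constants. The fields $\partial_1V^\sharp$ and $\nabla\partial_2V^\sharp$ are negligible, and so is
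\[
\partial_2V^\sharp-\partial_2V=\kappa_2'*(\kappa_1*V-V)+(\kappa_2*\partial_2V-\partial_2V).
\]
We define
\[
\psi=y_1+\mathsf aV^\sharp+z\,\mathsf b\,\partial_2V^\sharp .
\]
By \eqref{A0} and \eqref{y1},
\begin{equation}\label{psi}
\nabla\psi=A^0+\mathcal A\tau+\widehat E+H,\qquad H\ \text{negligible}.
\end{equation}

The bounds above give (i) and, with \eqref{L2}, the second part of (ii). Write $\tau-\zeta=(\tau-g)+(\tilde\zeta-\zeta)^L+(\zeta^L-\zeta)$. Then \eqref{deficit}, the bound on $|\mathcal D|$ and \eqref{iso} give
\begin{equation}\label{close}
\|\nabla\psi-\nabla y\|_2^2\le C_\eta X_Q+o(X),
\end{equation}
which completes (ii). On $\mathcal N(\psi)$ we have $|H|\ge c$. This proves (iii) for small $\eta$.

\emph{Step 7: the energy.} Let $\mathcal Q_{x,\zeta}$ be half the Hessian of $\phi'(x,\cdot)$ at $A^0+\mathcal A\zeta$, for $|\zeta|=1$. It is a nonnegative quadratic form, Lipschitz in $\zeta$ and $O(h)$-Lipschitz in $x$. Since $\sqrt{\phi'}$ is Lipschitz, \eqref{psi} and Taylor's formula give
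\[
\int_{O\times I}\phi'(\nabla\psi)\le\int_{O\times I}\mathcal Q_{x,\tau(x)}(\widehat E)+C\eta X_Q+o(X).
\]
Put $x'=x+w(\upsilon)$. The form does not depend on $z$, so the inequalities of Bessel and Jensen yield
\[
\int_I\mathcal Q_{x,\tau(x)}(\widehat E)\rd z\le\int k(\upsilon)\int_I\mathcal Q_{x,\tau(x)}\big(E_1(x',z)\big)\rd z\rd\upsilon .
\]
We replace $\mathcal Q_{x,\tau(x)}$ by $\mathcal Q_{x',\zeta(x')}$. Recall that $\zeta=\tilde\zeta$ and $f\le L^{-3}$ where $E_1\ne0$. By \eqref{var} and \eqref{deficit}, the total error is at most
\[
CL^{-3}\iint k(\upsilon)\,|\tau(x)-\tilde\zeta(x')|\,f(x')\rd\upsilon\rd x+o(X)\le CL^{-2}X_Q+o(X).
\]
Furthermore $\mathcal Q_{x,\zeta(x)}(E_1)\le\phi'(\nabla y)+C\eta|E|^2$ pointwise, since $E_1$ is either zero or equal to $E$ with $|E|\le\eta$. Altogether,
\[
\int_{O\times I}\phi'(\nabla\psi)\le\int_{O^*\times I}\phi'(\nabla y)+C\eta X_Q+o(X).
\]
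Finally, by \eqref{close} and the Lipschitz bound on $\sqrt{\phi''}$,
\[
\int_{O\times I}\phi''(\nabla\psi)\le\int_{O\times I}\phi''(\nabla y)+C_\eta\sqrt r\,X_Q+o(X).
\]
Choosing first $\eta$ and then $r$ small, we obtain (iv).
\end{proof}

\begin{proposition}\label{prop}
Assume \eqref{H}, $P\ne0$ on $\overline\omega$ and \eqref{regime}. Then there are Lipschitz maps $\psi_h\in V_h$ with
\[
\mathcal X_h(\psi_h)\le(1+o(1))\,\mathcal X_h(\varphi_h),\qquad\|\nabla\psi_h-\nabla\varphi_h\|\to0 .
\]
\end{proposition}

\begin{proof}
Fix $\eps>0$. In the original variables take a square grid of mesh $l$. By compactness of $\overline\omega$, we can choose $l$ so small that Lemma \ref{lem-loc} applies to every grid square $Q$ for which $3Q$ meets $\omega$. We obtain finitely many maps $\psi_Q$, and $\sum_QX_Q\le CX$ with $C$ independent of $\eps$. By (ii), the function
\[
G=f^2+\sum_Q\id_{3Q}\int_I|\nabla\psi_Q-\nabla y|^2\rd z
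\]
satisfies $\int_\omega G\le C_\eps X$.

For $1\le j\le n$, let $\mathcal S_j$ be the set of points which have at least one original coordinate in $l\,\mathbb Z+\frac l{2n}(j-1,j)$. Every point lies in at most two of these sets. Fix $n\ge2C_\eps/\eps$. Then one of them, $\mathcal S$, satisfies $\int_{\mathcal S\cap\omega}G\le\eps X$.

Take a smooth partition of unity $(\chi_Q)$, with supports compactly contained in the squares $3Q$, such that $\chi_Q=1$ on the corresponding component $O_Q$ of the complement of $\mathcal S$. In rescaled variables its derivatives are $O(h)$. Put $\psi=\sum_Q\chi_Q\psi_Q$, which is quadratic in $z$. By (ii),
\[
\|\nabla\psi-\nabla y\|_2^2\le C_\eps X,\qquad\|\id_{\mathcal S}(\nabla\psi-\nabla y)\|_2^2\le C\eps X+o(X).
\]
Hence $\mathcal S$ contributes at most $C\eps X+o(X)$ to $\int\phi(\nabla\psi)$ and to $|\mathcal N(\psi)|$. On $O_Q$ we have $\psi=\psi_Q$, and the sets $(O_Q\cap\omega)^*$ are disjoint for small $h$. Summing (iii) and (iv) and using \eqref{f}, we find
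\[
\int_{\omega\times I}\phi(\nabla\psi)\le(1+C\eps+o(1))X,\qquad|\mathcal N(\psi)|\le(C\eps+o(1))X .
\]

Return to the original variables. The differences $\psi_Q-\psi_{Q'}$ have bounded gradients, and by (ii) their squared norms $\|\cdot\|^2$ are $o(h^2X)=o(1)$. They therefore tend to zero uniformly on the common support of $\chi_Q$ and $\chi_{Q'}$. Thus $|\nabla\psi|+h|\nabla^2\psi|\le M+1$ for small $h$, where $M$ does not depend on $\eps$.

Since $F_\psi=\nabla\psi\,\Theta_0^{-1}+O(h)$ and $b=1+O(h)$, Lemma \ref{lem-rep} gives $\psi^*\in V_h$ with
\[
\mathcal X_h(\psi^*)\le(1+C\eps+o(1))\,\mathcal X_h(\varphi_h),\qquad\|\nabla\psi^*-\nabla\varphi_h\|^2\le C_\eps\mathcal X_h(\varphi_h).
\]
A diagonal argument in $\eps$ completes the proof.
\end{proof}

\subsection{The result for wrinkled shells}

\begin{theorem}\label{thm-wr}
Assume that the membrane stress is Lipschitz continuous and vanishes nowhere on $\overline\omega$, and that $\mathcal M=\emptyset$. Then
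\[
\lim_{h\to0}\frac{\Et}{h^2}=+\infty\qquad\text{and}\qquad\lim_{h\to0}\frac{\Ed}{\Et}=1 .
\]
Moreover, if three-dimensional deformations satisfy $\mathcal I_h(\varphi_h)-E_0=(1+o(1))\Et$, then there are $\psi_h\in V_h$ with the same property and with $\|\nabla\psi_h-\nabla\varphi_h\|\to0$.
\end{theorem}

\begin{proof}
By Theorems \ref{thm-scal} and \ref{thm-bend}, $\Et\to0$ and $\Et/h^2\to+\infty$. Let $(\varphi_h)$ be as in the statement. By \eqref{Rh}, $\mathcal X_h(\varphi_h)=(1+o(1))\Et$, so \eqref{regime} holds. For the maps $\psi_h$ of Proposition \ref{prop}, another use of \eqref{Rh} gives
\[
\Et\le\Ed\le\mathcal I_h(\psi_h)-E_0\le(1+o(1))\Et .\qedhere
\]
\end{proof}

Theorems \ref{thm-bend} and \ref{thm-wr} together prove \eqref{main}.

\section{Flat plates and comparison with simpler kinematics}

Let $y_0(x)=(x,0)$. Denote by ${\rm I}_m$ and ${\rm III}_m$ the first and third fundamental forms of $m\in\mathcal M$, by ${\rm H}_m$ and ${\rm K}_m$ its mean and Gaussian curvatures, and let ${\rm a}_m=\sqrt{\det{\rm I}_m}$. Lemma \ref{lem-id} gives
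\[
\rho^2=\frac{2\mu+\lambda}{2\mu+\lambda{\rm a}_m^2},\qquad\Sigma=\mu(\id_2-\rho^2{\rm I}_m^{-1}),
\]
and \eqref{B} becomes
\[
\mathcal B(m)=\frac1{12}\int_\omega\Big[\mu\rho^4\Big(4{\rm H}_m^2-2{\rm K}_m+\frac{4\lambda{\rm a}_m^2}{2\mu+\lambda{\rm a}_m^2}{\rm H}_m^2\Big)+\frac12\big\langle\Sigma,\ \rho^2{\rm III}_m+\nabla\rho\otimes\nabla\rho\big\rangle\Big]\rd x .
\]
The bending moduli thus depend on the stretch. The membrane stress acts on the third fundamental form and on the gradient of the thickness. The next result shows that the two usual simplifications of \eqref{ansatz} lose accuracy.

\begin{proposition}
Let the reference midsurface be flat, and assume \eqref{H}.
\begin{itemize}
\item[(i)] Under the load $\mathcal L$, the energy per unit thickness of each of the Models I--III of \cite{GGU} is at least $E_0+\frac\mu2\int_\omega(1-\rho)^2\rd x$ for every $h$. Hence, unless $P\equiv0$, their error does not tend to zero with $h$.
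\item[(ii)] Suppose that $P$ has rank two on $\overline\omega$ and that $\rho$ is not constant. Then, for small $h$, the infimum of $\mathcal I_h$ over the maps $m+zd_1$ exceeds $E_0+\Et$ by at least $ch^2$, with $c>0$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) For plates, the stored energy per unit thickness of these models is $\sum_jw_jW(F_j)$, with $F_j=(\nabla m+z_j\nabla n_m\,|\,n_m)$. Here $(z_j,w_j)$ are the nodes and normalized weights of Simpson's or Boole's rule \cite[Section 4]{GGU}. Since $\sum_jw_jz_j=0$, the total energy equals $E_0+\int_\omega\sum_jw_j\Phi(F_j)\rd x$. Now $|F_jU^{-1}e_3|=1/\rho$. By \eqref{coer}, $\Phi(F_j)\ge\frac{\hat\mu}2(\rho^{-1}-1)^2=\frac\mu2(1-\rho)^2$.

(ii) Here $\mathcal K$ is a point which is Lipschitz in $x$, so $\mathcal M$ consists of the translates of $u$. If $\varphi_h$ is affine in $z$, then $F_hn_0$ is independent of $z$. Hence $d_2=0$ in the proof of Theorem \ref{thm-bend}(i). The optimal $d_2$ must cancel the transverse shear produced by the term $n_u\otimes\nabla\rho$ of $B_u$, so it is nonzero where $\nabla\rho\ne0$. Thus $\mathcal B(u,0)>\mathcal B(u)$.
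\end{proof}

\begin{remark}\rm
Here is an explicit instance of Theorem \ref{thm-wr}. On $\omega=\{1<|x|<2\}$ let $u=(2|x|-\frac32)(x/|x|,0)$. Its radial stretch is $2$, and its hoop stretch $\beta$ increases from $\frac12$ to $\frac54$. Let $\beta_*\in(\frac12,1)$ solve $\beta_*^2(2\mu+4\lambda\beta_*^2)=2\mu+\lambda$. In the polar frame put
\[
U_2=\max(\beta,\beta_*),\qquad\rho^2=\frac{2\mu+\lambda}{2\mu+4\lambda U_2^2},\qquad U={\rm diag}(2,U_2,\rho),\qquad P=\mu(U-\rho^2U^{-1}).
\]
Then $P$ is Lipschitz and nowhere zero, and $Du\in\conv(\mathcal K\Pi)$. So $P$ is the membrane stress of the load $\mathcal L(v)=\int_\omega\langle P,Dv\rangle\rd x$. Any $m\in\mathcal M$ has the same radial derivative as $u$, and $Dm=Du$ where $\beta>\beta_*$. Hence $m-u$ is constant. But $Du\notin\mathcal K\Pi$ where $\beta<\beta_*$, so $\mathcal M=\emptyset$.
\end{remark}

\section{Conclusions and open questions}

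For the Ciarlet--Geymonat material, the quadratic ansatz \eqref{ansatz} gives a shell model which has minimizers and which is accurate beyond membrane theory at finite strain. For shells without slack regions it yields the first correction to the membrane energy, whether this correction comes from bending or from wrinkling. The lower bounds hold for all finite-energy deformations in ${\rm W}^{1,2}$, while the competitors are Lipschitz maps. The asymptotic statements therefore remain true if the three-dimensional infimum is taken over any class between these two, and they do not require it to be attained.

Some questions are not settled here. If $\mathcal M=\emptyset$ and $P$ has zeros, we prove agreement of the scaling laws but not of the constants, because Lemma \ref{lem-loc} needs a direction of tension. The regularity \eqref{H} is a hypothesis on the convex membrane problem. We have treated dead loads without clamping; a clamped edge may carry a three-dimensional boundary layer and requires a separate analysis. Finally, as in \cite{GGU}, orientation is preserved but global injectivity is not imposed.

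\begin{footnotesize}
\begin{thebibliography}{99}
\bibitem{AF} E. Acerbi and N. Fusco. Semicontinuity problems in the calculus of variations. \emph{Arch. Rational Mech. Anal.} 86, 1984.
\bibitem{AAFM} S.M. Alessandrini, D.N. Arnold, R.S. Falk and A.L. Madureira. Derivation and justification of plate models by variational methods. \emph{CRM Proc. Lecture Notes} 21, 1999.
\bibitem{Anicic} S. Anicic. Polyconvexity and existence theorem for nonlinearly elastic shells. \emph{J. Elasticity} 132, 2018.
\bibitem{AY} H. Araki and S. Yamagami. An inequality for Hilbert--Schmidt norm. \emph{Comm. Math. Phys.} 81, 1981.
\bibitem{BK} P. Bella and R.V. Kohn. Wrinkles as the result of compressive stresses in an annular thin film. \emph{Comm. Pure Appl. Math.} 67, 2014.
\bibitem{BM} P. Bella and R. Marziani. $\Gamma$-convergence for plane to wrinkles transition problem. arXiv:2312.06469.
\bibitem{CDS} S. Conti, C. De Lellis and L. Sz\'ekelyhidi Jr. $h$-principle and rigidity for $C^{1,\alpha}$ isometric embeddings. In \emph{Nonlinear Partial Differential Equations}, Abel Symposia 7, Springer, 2012.
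\bibitem{CM} S. Conti and F. Maggi. Confining thin elastic sheets and folding paper. \emph{Arch. Rational Mech. Anal.} 187, 2008.
\bibitem{FMP} I. Fonseca, S. M\"uller and P. Pedregal. Analysis of concentration and oscillation effects generated by gradients. \emph{SIAM J. Math. Anal.} 29, 1998.
\bibitem{FJMM} G. Friesecke, R.D. James, M.G. Mora and S. M\"uller. Derivation of nonlinear bending theory for shells from three-dimensional nonlinear elasticity by Gamma-convergence. \emph{C. R. Math. Acad. Sci. Paris} 336, 2003.
\bibitem{FJM} G. Friesecke, R.D. James and S. M\"uller. A theorem on geometric rigidity and the derivation of nonlinear plate theory from three-dimensional elasticity. \emph{Comm. Pure Appl. Math.} 55, 2002.
\bibitem{GBLN} I.D. Ghiba, M. B\^irsan, P. Lewintan and P. Neff. The isotropic Cosserat shell model including terms up to $O(h^5)$. Part I: Derivation in matrix notation. \emph{J. Elasticity} 142, 2020.
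\bibitem{GGU} I.D. Ghiba, T.H. Giang and C. Ureche. Nonlinear Kirchhoff--Love shell models derived from the Ciarlet--Geymonat energy: modelling and existence of minimizers. arXiv:2603.18164.
\bibitem{Healey} T.J. Healey. An existence theorem for a class of wrinkling models for highly stretched elastic sheets. arXiv:2302.07327.
\bibitem{HN} T.J. Healey and G.G. Nair. Energy minimizing configurations for single-director Cosserat shells. arXiv:2208.09051.
\bibitem{HP} M.G. Hilgers and A.C. Pipkin. Bending energy of highly elastic membranes, I and II. \emph{Quart. Appl. Math.} 50, 1992, and 54, 1996.
\bibitem{KMP} R. Kupferman, C. Maor and D. Padilla-Garza. Energy scaling laws for thin elastic sheets with topological defects. arXiv:2608.23134.
\bibitem{LDR} H. Le Dret and A. Raoult. The membrane shell model in nonlinear elasticity: a variational asymptotic derivation. \emph{J. Nonlinear Sci.} 6, 1996.
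\bibitem{LP} M. Lewicka and M.R. Pakzad. Scaling laws for non-Euclidean plates and the $W^{2,2}$ isometric immersions of Riemannian metrics. \emph{ESAIM Control Optim. Calc. Var.} 17, 2011.
\bibitem{Marziani} R. Marziani. Wrinkling in the Lam\'e problem: a $\Gamma$-convergence approach. arXiv:2605.19598.
\bibitem{Muller} S. M\"uller. A sharp version of Zhang's theorem on truncating sequences of gradients. \emph{Trans. Amer. Math. Soc.} 351, 1999.
\bibitem{PR} J.C. Paumier and A. Raoult. Asymptotic consistency of the polynomial approximation in the linearized plate theory. \emph{ESAIM Proc.} 2, 1997.
\bibitem{Pipkin} A.C. Pipkin. Relaxed energy densities for large deformations of membranes. \emph{IMA J. Appl. Math.} 52, 1994.
\bibitem{Steigmann} D.J. Steigmann. Thin-plate theory for large elastic deformations. \emph{Int. J. Non-Linear Mech.} 42, 2007.
\bibitem{Zhang} K. Zhang. Biting theorems for Jacobians and their applications. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 7, 1990.
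\end{thebibliography}
\end{footnotesize}
\end{document}
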